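\documentclass{article}
\usepackage[a4paper, total={6.3in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\width}{width}

\title{Thresholds\\[0.5em] \large \textit{The order dimension of affine Bruhat orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

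\begin{document}
\maketitle

\begin{abstract}
We determine the order dimension of the Bruhat order on the affine Weyl groups of types $\wt A_n$ and $\wt C_n$. In type $\wt A_n$ it equals $(n+1)\lfloor (n+1)^2/4\rfloor$, which closes the gap between the quadratic lower bound and the cubic upper bound of Reading and Waugh. The problem is reduced to finding the widths of some periodic posets of lattice points, one for each fundamental weight. The reduction rests on comparing alcoves through their vertices. We also treat all parabolic quotients in type $\wt A_n$, and prove a cubic lower bound in types $\wt B_n$ and $\wt D_n$.
\end{abstract}

\section*{A note on the title}

A threshold is the set of elements of an affine Weyl group on which one statistic, read off from a pair of vertices, reaches a prescribed value. Every failure of a Bruhat relation is witnessed by a threshold, and our results come from studying the inclusions between these sets.

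\section{Introduction}

The \emph{order dimension} of a poset \cite{DM} is the least number of totally ordered coordinates needed to turn its order into coordinatewise comparison. For Bruhat order, it measures how short a criterion of tableau type can be. Building on work of Lascoux and Sch\"utzenberger \cite{LS96}, Reading \cite{Re} showed that the dimension is $\lfloor (n+1)^2/4\rfloor$ in finite type $A_n$ and $\binom n2+1$ in finite type $B_n$. Reading and Waugh \cite{RW} then took up the affine case and proved that
\begin{equation}\label{eq:RW}
n(n+1)\ \le\ \dim \wt A_n\ \le\ (n+1)\left\lfloor \frac{(n+1)^2}{4}\right\rfloor .
\end{equation}
These bounds agree only for $n\le 2$. As far as we know they have not been improved, so that even the order of growth was undecided. Our first result settles the problem.

\begin{lettertheorem}\label{thmA}
Let $(W,S)$ be the affine Weyl group of type $\wt A_n$, with $n\ge1$. Its Bruhat order has dimension
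\[
(n+1)\left\lfloor \frac{(n+1)^2}{4}\right\rfloor .
\]
More generally, for every $J\subsetneq S$ the parabolic quotient $W^J$ has dimension $(n+1-|J|)\lfloor (n+1)^2/4\rfloor$.
\end{lettertheorem}

The new content of Theorem~\ref{thmA} is the lower bound. In type $\wt C_n$ we know of no earlier exact value for $n\ge 2$. The embedding in $\wt A_{2n-1}$ gives the upper bound $2n^3$, which is about twice too large.

\begin{lettertheorem}\label{thmB}
The Bruhat order on the affine Weyl group of type $\wt C_n$, with $n\ge2$, has dimension
\[
n^2(n-1)+\left\lceil \frac{(n+1)^2}{2}\right\rceil-2\left\lfloor \frac{(n-1)(n-2)}{6}\right\rfloor .
\]
\end{lettertheorem}

Table~\ref{tab:values} lists the first values.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$n$ & 2&3&4&5&6&7\\ \hline\hline
lower bound in \eqref{eq:RW} & 6&12&20&30&42&56\\ \hline
\rule{0pt}{2.7ex}$\dim\wt A_n$ & 6&16&30&54&84&128\\ \hline
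\rule{0pt}{2.7ex}$\dim\wt C_n$ & 9&26&59&114&199&316\\ \hline
\end{tabular}
\caption{Order dimensions in small rank.}
\label{tab:values}
\end{table}

\subsection*{Comparing alcoves through their vertices}

We take our main idea from Castillo, de la Fuente, Libedinsky and Plaza \cite{BOAT}. They compare two alcoves of type $A$ by comparing their vertices in the dominance order. Inside the dominant chamber this turns Bruhat order into a system of linear inequalities that is invariant under translation. They use it to tile Bruhat intervals and count their elements. We use it to build large subposets.

For a pair $v$ of vertex labels, consider the vector joining the corresponding vertices of the fundamental alcove and of the alcove of $x$. Let $h_k(x;v)$ be the sum of its $k$ largest coordinates. In type $\wt C_n$ we use the alcoves of $\wt A_{2n-1}$, and the sum may not involve two opposite coordinates. Precise definitions are in Section~\ref{sec:thresholds}.

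\begin{prop}\label{prop:criterion}
Let $W$ be of type $\wt A_n$ or $\wt C_n$, and let $x,y\in W$. Then $x\le y$ if and only if $h_k(x;v)\le h_k(y;v)$ for all $1\le k\le n$ and all $v$.
\end{prop}

In type $A$ this is the criterion of \cite[\S6]{BOAT}, where it is credited to Schremmer \cite{Sch}. It is closely related to Stembridge's description of double quotients \cite{St}. We include a proof, along with the variant needed in type $C$.

\subsection*{From dimension to width}

For fixed $k$, the conditions $h_k(x;v)\ge c$ imply one another according to an explicit partial order. We call it the \emph{threshold poset} $\sT_k$. Its width is the largest size of an antichain.

\begin{lettertheorem}\label{thmC}
Let $W$ be of type $\wt A_n$ or $\wt C_n$. Then
\[
\dim W=\sum_{k=1}^n\width(\sT_k),
\]
and $W$ contains a standard example of this size.
\end{lettertheorem}

The sum appears because, far from the walls, translations change $h_1,\dots,h_n$ independently. So we can position an alcove precisely at level $k$ while pushing it far down, or far up, at every other level. Obstructions found at different levels then add up. Theorems~\ref{thmA} and~\ref{thmB} follow by exhibiting, in each $\sT_k$, an antichain and a cover by chains of the same size.

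\subsection*{The remaining classical types}

Translating far away also embeds every finite subposet of $\wt A_{n-1}$ in $\wt B_n$ and in $\wt D_n$. Hence the dimension grows at least cubically in all four infinite families.

\begin{lettertheorem}\label{thmD}
The Bruhat orders of types $\wt B_n$ ($n\ge3$) and $\wt D_n$ ($n\ge4$) have dimension at least $n\lfloor n^2/4\rfloor$.
\end{lettertheorem}

We do not determine the exact dimension in these two families, or in the exceptional types.

\medskip
\noindent\textbf{Related work.}
Pairing a smallest element that satisfies an inequality with a largest element that violates it is the method of \cite{LS96,Re} for finite groups. The regular behavior of Bruhat order far from the walls was described in all types by Lam and Shimozono \cite{LS10}; see also \cite{Sch}. Other finite criteria in type $\wt A$ are due to Lascoux \cite{La} and Rostam \cite{Ro}. The corresponding dimension problem for higher Bruhat orders is studied by Poliakova \cite{Po}.

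\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:thresholds} fixes notation and defines the threshold posets. Theorem~\ref{thmC} is proved in Section~\ref{sec:deep}. In Section~\ref{sec:widths} we compute the widths and deduce Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:BD} proves Theorem~\ref{thmD}. The proof of Proposition~\ref{prop:criterion} uses only the definitions of Section~\ref{sec:thresholds}, and is postponed to Section~\ref{sec:criterion}.

\section{Thresholds}\label{sec:thresholds}

This section recalls the facts we need about order dimension and affine permutations, and then introduces the threshold posets. We write $[m]=\{1,\dots,m\}$ and $z_+=\max(z,0)$.

\subsection{Order dimension}

The dimension of a poset $P$ is the least $d$ for which there are maps $\theta_1,\dots,\theta_d$ from $P$ to totally ordered sets such that
\[
x\le y\iff \theta_m(x)\le\theta_m(y)\ \text{ for all } m\in[d].
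\]
This agrees with the definition by linear extensions; see \cite{Tr}. A \emph{standard example of size $d$} in $P$ is a family of $d$ pairs $(x_\tau,y_\tau)$ such that $x_\tau\le y_{\tau'}$ if and only if $\tau\ne\tau'$.

\begin{lemma}\label{lem:standard}
If $P$ contains a standard example of size $d$, then $\dim P\ge d$.
\end{lemma}

\begin{proof}
For each $\tau$, some coordinate $\theta$ satisfies $\theta(x_\tau)>\theta(y_\tau)$. If one coordinate did so for two indices $\tau\neq\tau'$, we would have $\theta(x_\tau)>\theta(y_\tau)\ge\theta(x_{\tau'})>\theta(y_{\tau'})\ge\theta(x_\tau)$.
\end{proof}

\subsection{Affine permutations}

Let $N\ge2$. The group $\wt S_N$ consists of the bijections $x:\bbZ\to\bbZ$ with $x(a+N)=x(a)+N$ and $\sum_{a=1}^N(x(a)-a)=0$. It is a Coxeter group of type $\wt A_{N-1}$. Its simple reflection $s_i$, for $i$ modulo $N$, exchanges $i+tN$ and $i+1+tN$ for all $t$. We write $x=(w,\lambda)$ when
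\[
x(a)=w(a)+N\lambda_a\quad (a\in[N]),\qquad w\in S_N,\quad \lambda\in\bbZ^N,\quad \textstyle\sum_a\lambda_a=0 .
\]
Residues modulo $N$ are taken in $[N]$, and $\bar a=N+1-a$ is called the \emph{partner} of $a$. Put
\[
R_x(i,j)=\#\{a\le i\mid x(a)>-j\}\qquad (i,j\in\bbZ).
\]
By \cite[Theorem 8.3.7]{BB},
\begin{equation}\label{eq:BB}
x\le y\iff R_x(i,j)\le R_y(i,j)\ \text{ for all } i,j\in\bbZ .
\end{equation}

For $N=2n$ with $n\ge 2$, the elements with $x(1-a)=1-x(a)$ for all $a$ form the fixed subgroup of the diagram automorphism $s_i\mapsto s_{-i}$. They are the $(w,\lambda)$ with $w(\bar a)=\overline{w(a)}$ and $\lambda_{\bar a}=-\lambda_a$. This subgroup is a Coxeter group of type $\wt C_n$, and its Bruhat order is the restriction of that of $\wt S_N$ \cite{KR,Na}.

Until the end of Section~\ref{sec:widths}, the group $W$ is one of the following.
\begin{itemize}
\item \emph{Type $A$:} $N=n+1$ and $W=\wt S_N$. Every subset of $[N]$ is called \emph{admissible}.
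\item \emph{Type $C$:} $N=2n$ and $W$ is the subgroup above. A subset of $[N]$ is \emph{admissible} if it contains no pair $\{a,\bar a\}$.
\end{itemize}
For $k\in[n]$, let $\cB_k$ be the set of admissible subsets with $k$ elements.

\subsection{Vertices and heights}

For $i\in\bbZ$ define $\varpi_i\in\bbZ^N$ by
\[
\varpi_i(a)=\left\lfloor\frac{i-a}{N}\right\rfloor+1 .
\]
If $0\le i\le N$, then $\varpi_i=(1,\dots,1,0,\dots,0)$ with $i$ ones. In general $\varpi_{i+N}=\varpi_i+(1,\dots,1)$. Modulo $(1,\dots,1)$, these are the vertices of the fundamental alcove of $\wt S_N$. Note that $\varpi_j(\bar a)=-\varpi_{-j}(a)$, since both sides equal $\lfloor (j+a-1)/N\rfloor$.

For $x=(w,\lambda)$ and $v=(i,j)\in\bbZ^2$, define $\delta_x(v)\in\bbZ^N$ by
\begin{equation}\label{eq:delta}
\delta_x(v)(a)=\lambda_a+\varpi_i(a)-\varpi_{-j}(w(a))=\lambda_a+\varpi_i(a)+\varpi_j\big(\overline{w(a)}\big).
\end{equation}
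Up to the order of its coordinates, this is the vector from $\varpi_{-j}$ to the vertex $w(\lambda+\varpi_i)$ of the alcove of $x$.

For $I\subseteq[N]$, put $f_I(i)=\sum_{a\in I}\varpi_i(a)$. Then $f_I(0)=0$. If $i'\le i$, then $f_I(i)-f_I(i')$ counts the integers in $(i',i]$ whose residue lies in $I$.

\begin{definition}
For $k\in[n]$, the \emph{$k$-th height} of $x=(w,\lambda)\in W$ at $v=(i,j)$ is
\begin{equation}\label{eq:height}
h_k(x;v)=\max_{I\in\cB_k}\ \sum_{a\in I}\delta_x(v)(a)=\max_{I\in\cB_k}\Big(\sum_{a\in I}\lambda_a+f_I(i)+f_{\overline{w(I)}}(j)\Big).
\end{equation}
\end{definition}

The set $\overline{w(I)}$ is again in $\cB_k$. Adding $N$ to $i$ or to $j$ adds $k$ to $h_k$. It is therefore enough to test the inequalities of Proposition~\ref{prop:criterion} on
\[
\square=\{0,1,\dots,N-1\}^2 .
\]

\subsection{The threshold poset}

For $i,i'\in\bbZ$, let
\[
d_k(i,i')=\max_{I\in\cB_k}\big(f_I(i)-f_I(i')\big).
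\]
This function satisfies $d_k(i,i)=0$ and the triangle inequality. Moreover,
\begin{equation}\label{eq:dbasic}
d_k(i+N,i')=d_k(i,i'-N)=d_k(i,i')+k,\qquad d_k(i,i+1)\le0,\qquad d_k(i+1,i)\le1 .
\end{equation}
For $i'\le i\le i'+N$, let $\nu(i',i)$ be $i-i'$ in type $A$. In type $C$, let it be the number of pairs $\{a,\bar a\}$ containing the residue of some integer in $(i',i]$.

\begin{lemma}\label{lem:greedy}
If $i'\le i\le i'+N$, then $d_k(i,i')=\min(k,\nu(i',i))$. Furthermore, for every $i$ there are $I_i^-,I_i^+\in\cB_k$ such that, for all $i'\in\bbZ$,
\[
f_{I_i^-}(i')=f_{I_i^-}(i)-d_k(i,i')\qquad\text{and}\qquad f_{I_i^+}(i')=f_{I_i^+}(i)+d_k(i',i).
\]
\end{lemma}

\begin{proof}
Let $i-N\le i'\le i$. A member of $\cB_k$ contains at most $\min(k,\nu(i',i))$ residues of $(i',i]$. We build one that attains all these bounds at once, by the greedy algorithm. Scan $i,i-1,\dots,i-N+1$. Keep the current residue unless $k$ residues have been kept or, in type $C$, its partner has been kept. After $(i',i]$ has been scanned, exactly $\min(k,\nu(i',i))$ residues have been kept. The outcome $I_i^-$ lies in $\cB_k$.

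This proves the formula for $d_k$, and the identity for $I_i^-$ when $i-N\le i'\le i$. The identity extends to all $i'$ by \eqref{eq:dbasic}. Scanning $i+1,\dots,i+N$ produces $I_i^+$ in the same way.
\end{proof}

For $v=(i,j)$ and $v'=(i',j')$, put $D_k(v,v')=d_k(i,i')+d_k(j,j')$.

\begin{definition}
Define a preorder on $\bbZ^2\times\bbZ$ by
\[
(v,c)\preceq(v',c')\iff c'\le c-D_k(v,v').
\]
The \emph{threshold poset} $\sT_k$ is the poset obtained by identifying $\tau$ and $\tau'$ whenever $\tau\preceq\tau'\preceq\tau$. The \emph{threshold} attached to $\tau=(v,c)$ is
\[
U_k(\tau)=\{x\in W\mid h_k(x;v)\ge c\}.
\]
\end{definition}

The triples $(i,j,c)$, $(i+N,j,c+k)$ and $(i,j+N,c+k)$ are identified in $\sT_k$. So every element has a representative with $v\in\square$. For fixed $v$ the triples $(v,c)$ form a chain, hence $\sT_k$ has finite width. By \eqref{eq:height} we have $h_k(x;v')\ge h_k(x;v)-D_k(v,v')$. Therefore
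\begin{equation}\label{eq:nested}
\tau\preceq\tau'\ \Longrightarrow\ U_k(\tau)\subseteq U_k(\tau').
\end{equation}

\section{Thresholds deep inside a chamber}\label{sec:deep}

Here we prove Theorem~\ref{thmC}. Chains in the threshold posets give coordinates on $W$, and antichains give standard examples.

\begin{prop}\label{prop:upper}
If $\sT_k$ is a union of $m_k$ chains for each $k\in[n]$, then $\dim W\le\sum_k m_k$.
\end{prop}

\begin{proof}
For each of the given chains $\mathsf C\subseteq\sT_k$, put
\[
\theta_{\mathsf C}(x)=\{\tau\in\mathsf C\mid x\in U_k(\tau)\}.
\]
By \eqref{eq:nested} this is an upward closed subset of $\mathsf C$. Such subsets are totally ordered by inclusion.

If $x\le y$, Proposition~\ref{prop:criterion} gives $\theta_{\mathsf C}(x)\subseteq\theta_{\mathsf C}(y)$. If $x\not\le y$, it gives $k$ and $v$ with $c:=h_k(x;v)>h_k(y;v)$. For a chain $\mathsf C$ containing $(v,c)$, we then have $\theta_{\mathsf C}(x)\not\subseteq\theta_{\mathsf C}(y)$.
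\end{proof}

The next lemma says that, far from the walls, the heights of different levels can be prescribed independently.

\begin{lemma}\label{lem:deep}
Let $B\ge0$ be an integer and put $\xi_l=(2B+1)\,l(N-l)$. Let $k\in[n]$, let $I,I'\in\cB_k$, and let $\epsilon_1,\dots,\epsilon_n$ be integers with $|\epsilon_l|\le B$. Then there is $x\in W$ such that
\begin{enumerate}[(a)]
\item $h_k(x;(i,j))=\xi_k+\epsilon_k+f_I(i)+f_{I'}(j)$ for all $(i,j)\in\square$;
\item $\epsilon_l\le h_l(x;v)-\xi_l\le\epsilon_l+2N$ for all $l\in[n]$ and $v\in\square$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u,u'\in S_N$ with $u([k])=I$ and $u'([k])=I'$. In type $C$, choose them to commute with $a\mapsto\bar a$; this is possible because $I$ and $I'$ are admissible. Set $\epsilon_0=\epsilon_N=0$, and in type $C$ set $\epsilon_{N-l}=\epsilon_l$. Put $\zeta_l=\xi_l+\epsilon_l$ for $0\le l\le N$. Define $x=(w,\lambda)$ by
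\[
\lambda_{u(l)}=\zeta_l-\zeta_{l-1},\qquad w(u(l))=\overline{u'(l)}\qquad (l\in[N]).
\]
The entries of $\lambda$ add up to $0$. In type $C$ we have $\zeta_{N-l}=\zeta_l$, so $\lambda_{\bar a}=-\lambda_a$, and $w$ commutes with $a\mapsto\bar a$. Thus $x\in W$.

For $1\le l<N$,
\[
\lambda_{u(l)}-\lambda_{u(l+1)}=2\zeta_l-\zeta_{l-1}-\zeta_{l+1}\ge 2(2B+1)-4B=2 .
\]
If $v=(i,j)\in\square$, the entries of $\delta_x(v)-\lambda$ lie in $\{0,1,2\}$ by \eqref{eq:delta}. So the entries of $\delta_x(v)$ decrease weakly along $u(1),\dots,u(N)$. For $l\in[n]$ the set $u([l])$ is admissible, and hence attains the maximum in \eqref{eq:height}:
\[
h_l(x;v)=\zeta_l+f_{u([l])}(i)+f_{u'([l])}(j).
\]
Both claims follow, as the last two terms lie between $0$ and $N$.
\end{proof}

\begin{prop}\label{prop:lower}
For each $k\in[n]$, let $\cA_k$ be an antichain of $\sT_k$, represented by triples $(v,c)$ with $v\in\square$. Then $W$ contains a standard example $(x_\tau,y_\tau)$ indexed by the disjoint union of the $\cA_k$. It can be chosen so that $h_k(x_\tau;v)>h_k(y_\tau;v)$ for $\tau=(v,c)\in\cA_k$.
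\end{prop}

\begin{proof}
Let $C$ be an integer bounding $|c|$ for all the given triples, and put $B=C+4N+1$. Let $\tau=(v,c)\in\cA_k$ with $v=(i,j)$. We apply Lemma~\ref{lem:deep} twice, using the sets of Lemma~\ref{lem:greedy}.
\begin{itemize}
\item For $x_\tau$, take $I=I_i^-$, $I'=I_j^-$, $\epsilon_k=c-f_I(i)-f_{I'}(j)$, and $\epsilon_l=-B$ for $l\ne k$.
\item For $y_\tau$, take $I=I_i^+$, $I'=I_j^+$, $\epsilon_k=c-1-f_I(i)-f_{I'}(j)$, and $\epsilon_l=B$ for $l\neq k$.
\end{itemize}
In both cases $-(C+2N+1)\le\epsilon_k\le C$, so the lemma applies. For $z\in\square$ we obtain
\begin{equation}\label{eq:cones}
h_k(x_\tau;z)=\xi_k+c-D_k(v,z),\qquad h_k(y_\tau;z)=\xi_k+c-1+D_k(z,v).
\end{equation}
Taking $z=v$ gives $h_k(x_\tau;v)>h_k(y_\tau;v)$. Hence $x_\tau\not\le y_\tau$.

Now let $\tau'=(v',c')\in\cA_{k'}$ be a different index. By Proposition~\ref{prop:criterion}, it remains to check that $h_l(x_\tau;z)\le h_l(y_{\tau'};z)$ for $l\in[n]$ and $z\in\square$. There are three cases.
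\begin{enumerate}[(a)]
\item If $l\ne k$, Lemma~\ref{lem:deep}(b) gives
\[
h_l(x_\tau;z)-\xi_l\le -B+2N=-(C+2N+1)\le h_l(y_{\tau'};z)-\xi_l .
\]
\item If $l\ne k'$, it gives
\[
h_l(x_\tau;z)-\xi_l\le C+2N\le B\le h_l(y_{\tau'};z)-\xi_l .
\]
\item If $l=k=k'$, then \eqref{eq:cones} and the triangle inequality give
\[
h_k(y_{\tau'};z)-h_k(x_\tau;z)=c'-1-c+D_k(v,z)+D_k(z,v')\ge c'-1-c+D_k(v,v').
\]
The right-hand side is nonnegative because $\tau\not\preceq\tau'$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Dilworth's theorem \cite{Dil}, a poset of finite width $m$, finite or not, is a union of $m$ chains. Now combine Propositions~\ref{prop:upper} and~\ref{prop:lower} with Lemma~\ref{lem:standard}.
\end{proof}

\section{On the widths of the threshold posets}\label{sec:widths}

We now compute $\width(\sT_k)$. In type $A$, a largest antichain is the set of lattice points in a slab. In type $C$ the same holds for $k\le 2n/3$, but for larger $k$ the slab has to be deformed.

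\subsection{Type \texorpdfstring{$A$}{A}}

Let $J\subsetneq S$, and put $Q=\{i\in\bbZ\mid s_i\notin J\}$. This is a union of $N-|J|$ residue classes. Let $\sT_k^Q\subseteq\sT_k$ consist of the classes of the triples $(i,j,c)$ with $i\in Q$.

\begin{prop}\label{prop:widthA}
Let $m=\min(k,N-k)$. Then $\sT_k^Q$ is a union of $(N-|J|)\,m$ chains, and it contains an antichain of that size.
\end{prop}

\begin{proof}
Fix $i\in Q$ with $0\le i<N$. If $m=k$, consider the sets
\[
\{(i,j,c)\mid j\in\bbZ\},\qquad 0\le c<k .
\]
Otherwise $m=N-k$, and we consider the sets
\[
\{(i,j,c+j)\mid j\in\bbZ\},\qquad 0\le c<N-k .
\]
By \eqref{eq:dbasic} these are chains. Every triple with first entry $i$ is a translate, by a multiple of $(0,N,k)$, of exactly one triple in these sets. Letting $i$ vary, we cover $\sT_k^Q$ by $(N-|J|)\,m$ chains.

Put $\eta(i,j,c)=Nc-k(i+j)$. Along each of our chains, $\eta$ runs through an arithmetic progression of difference $\pm m$. So each chain contains exactly one triple with $0\le\eta<m$. We claim that no two of these triples are related by $\preceq$.

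Let $e(i,i')=Nd_k(i,i')-k(i-i')$. By \eqref{eq:dbasic} this is periodic in both arguments, and it vanishes when $i\equiv i'\pmod N$. If $i-i'=\ell$ with $0<\ell<N$, Lemma~\ref{lem:greedy} gives
\[
e(i,i')=N\min(k,\ell)-k\ell=\min\big(k(N-\ell),\,\ell(N-k)\big)\ge m .
\]
The relation $(i,j,c)\preceq(i',j',c')$ is equivalent to
\[
\eta(i,j,c)-\eta(i',j',c')\ge e(i,i')+e(j,j').
\]
If both values of $\eta$ lie in $[0,m)$, this forces $i\equiv i'$ and $j\equiv j'\pmod N$. The two values of $\eta$ are then congruent modulo $N$, hence equal. So the triples differ by an integer combination of $(N,0,k)$ and $(0,N,k)$. By our choice of representatives, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have $\sum_{k=1}^{N-1}\min(k,N-k)=\lfloor N^2/4\rfloor$. For $J=\emptyset$, the result follows from Theorem~\ref{thmC} and Proposition~\ref{prop:widthA}.

For general $J$ we use Lemma~\ref{lem:quotient} below. It says that the heights $h_k(x;(i,j))$ with $i\in Q$ depend only on the coset $xW_J$, and that they determine the order on $W^J$. The proof of Proposition~\ref{prop:upper}, applied to chains covering the posets $\sT_k^Q$, then gives the upper bound.

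For the lower bound, apply Proposition~\ref{prop:lower} to largest antichains of the $\sT_k^Q$, and project the resulting elements to $W^J$. The projection is order preserving \cite[Proposition 2.5.1]{BB}, so the relations $x_\tau\le y_{\tau'}$ survive. The inequalities $h_k(x_\tau;v)>h_k(y_\tau;v)$ also survive, because the first entry of $v$ is in $Q$. So the images form a standard example in $W^J$.
\end{proof}

\begin{example}
In type $\wt A_3$ the three threshold posets have widths $4$, $8$ and $4$. A largest antichain of $\sT_2$ consists of the eight triples $(i,j,c)$ with $0\le i,j\le3$ and $2c=i+j$. We obtain a standard example of size $16$, whereas \eqref{eq:RW} gives only $\dim\wt A_3\ge12$.
\end{example}

\subsection{Type \texorpdfstring{$C$}{C}, below the last level}

From here to the end of the section, $N=2n$. Two integers have partner residues exactly when their sum is $1$ modulo $N$. In particular, $z+b$ and $z+1-b$ do so whenever $n$ divides $z$.

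\begin{prop}\label{prop:widthC}
For $1\le k\le n-1$ we have
\[
\width(\sT_k)=2nk-2(3k-2n)_+=
\begin{cases}
2nk & \text{if } k\le 2n/3,\\
(2n-6)k+4n & \text{if } k> 2n/3 .
\end{cases}
\]
\end{prop}

\begin{proof}[Proof of the upper bound]
For fixed $j$, the $k$ chains $\{(i,j,c)\mid i\in\bbZ\}$ with $0\le c<k$ cover all triples with second entry $j$. Letting $j$ run over the residues gives a cover by $2nk$ chains.

Suppose that $k>2n/3$, so that $n\ge4$. For $z\in\{0,n\}$, Lemma~\ref{lem:greedy} gives $d_k(z+1,z-1)=1$. Hence
\[
(i,z-1,c)\preceq(i,z,c)\preceq(i,z+1,c)\preceq(i,z-1,c-1).
\]
So, for fixed $i$ and $z$, the triples $(i,j,c)$ with $|j-z|\le1$ form a single chain. These $4n$ chains take care of six residues of $j$. Each of the other $2n-6$ residues is covered by $k$ chains, as before.
\end{proof}

For the lower bound, we first describe generators of the order. A \emph{move} in $\bbZ$ is one of the following:
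\begin{itemize}
\item a \emph{forward step} $i\to i+1$, of cost $0$;
\item a \emph{backward step} $i\to i-1$, of cost $1$;
\item a \emph{jump} $z+b\to z-b$, where $z\in n\bbZ$ and $1\le b\le n-1$, of cost $b$.
\end{itemize}
A move in $\bbZ^2$ is a move in one of the two coordinates. The moves do not depend on $k$.

\begin{lemma}\label{lem:moves}
For all $i,i'\in\bbZ$ there are $i''\equiv i'\pmod N$ and a sequence of moves from $i$ to $i''$ of total cost $d_k(i,i'')$.
\end{lemma}

\begin{proof}
We may assume that $i-N<i'\le i$. If $d_k(i,i')=k$, then $d_k(i,i'+N)=0$, and we walk forward to $i'+N$.

Otherwise $d_k(i,i')=\nu(i',i)<n$. An interval $(z,z+n]$ with $z\in n\bbZ$ meets each pair of partners exactly once. So at most one multiple of $n$ lies strictly between $i'$ and $i$. If there is none, then $\nu(i',i)=i-i'$, and we walk backward. If there is one, say $z$, write $i=z+b$ and $i'=z-b'$. Then $\nu(i',i)=\max(b,b')$. Walking from $z+b$ to $z+b'$ and then jumping to $z-b'$ costs $(b-b')_++b'=\max(b,b')$.
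\end{proof}

The next notion is a fractional version of an antichain, in the spirit of linear programming duality. Allowing the parameter to be real will let us interpolate.

\begin{definition}
Let $\kappa\in\bbR$. A \emph{$\kappa$-band} is a pair of functions $p,q:\bbZ^2\to\bbR$ with $p\le q$ such that
\begin{enumerate}[(i)]
\item adding $N$ to either coordinate adds $\kappa$ to both $p$ and $q$;
\item $q(v)-\gamma\le p(v')$ for every move $v\to v'$ of cost $\gamma$.
\end{enumerate}
Its \emph{mass} is $\sum_{v\in\square}(q(v)-p(v))$.
\end{definition}

\begin{lemma}\label{lem:band}
Let $k\in[n-1]$. If there is a $k$-band of mass $M$, then $\width(\sT_k)\ge M$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1)$, let
\[
\cA_\theta=\{(v,c)\in\square\times\bbZ\mid p(v)\le c+\theta<q(v)\}.
\]
The average of $|\cA_\theta|$ over $\theta$ is $M$. So it suffices to show that no two distinct members of $\cA_\theta$ are related by $\preceq$.

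Suppose that $(v,c)\preceq(v',c')$ are two such members. If $v\ne v'$, apply Lemma~\ref{lem:moves} in each coordinate. After translating $(v',c')$ by an integer combination of $(N,0,k)$ and $(0,N,k)$, we get a nonempty sequence of moves from $v$ to $v'$ of cost $\gamma=D_k(v,v')\le c-c'$. By (i), the translation preserves the inequality $p(v')\le c'+\theta$. If $v=v'$, then $c-c'\ge1$, and a forward step followed by a backward step is such a sequence, with $\gamma=1$.

Applying (ii) and $p\le q$ along the sequence gives $q(v)-\gamma\le p(v')$. Hence
\[
c'+\theta\le c+\theta-\gamma<q(v)-\gamma\le p(v'),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:twobands}\hfill
\begin{enumerate}[(a)]
\item For $0\le\kappa\le 2n/3$ there is a $\kappa$-band of mass $2n\kappa$.
\item For $n\ge3$ there is an $(n-1)$-band of mass $2n^2-4n+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha=\kappa/N\le1/3$, and take $p(i,j)=\alpha(i+j)$ and $q=p+\alpha$. Condition (ii) is an equality for forward steps. It reads $2\alpha\le1$ for backward steps and $(2b+1)\alpha\le b$ for jumps, and both inequalities hold. The mass is $N^2\alpha=2n\kappa$.

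(b) Let $\chi(i)=0$ if $n$ divides $i$, and $\chi(i)=1$ otherwise. Let $g(i)=i-\lceil i/n\rceil$, so that $g(i+1)-g(i)=\chi(i)$ and $g(i+N)=g(i)+2(n-1)$. Start from
\[
p(i,j)=\tfrac12\big(g(i)+g(j)\big),\qquad q(i,j)=p(i,j)+\tfrac12\chi(i)\chi(j).
\]
Define the \emph{slack} of a move $v\to v'$ of cost $\gamma$ as $2(p(v')-q(v)+\gamma)$. The construction is symmetric in the two coordinates, so we only consider moves $(i,j)\to(i',j)$. Since $g(z+b)-g(z-b)=2b-1$ for a jump, the slacks are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
move & forward step & backward step & jump\\ \hline
\rule{0pt}{2.4ex}slack & $\chi(i)(1-\chi(j))$ & $2-\chi(i')-\chi(i)\chi(j)$ & $1-\chi(j)$\\ \hline
\end{tabular}
\end{center}
All are nonnegative, so $(p,q)$ is an $(n-1)$-band. Its mass is $\frac12(2n-2)^2=2n^2-4n+2$.

We enlarge it near each point $o\in n\bbZ^2$. Lower $p$ by $\frac12$ at the three points
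\[
o,\qquad o-(1,0),\qquad o-(0,1),
\]
and lower $q$ by $\frac12$ at $o-(1,1)$. We still have (i) and $p\le q$. To keep (ii), it suffices that every move ending at one of the three points either had slack at least $1$ or starts at $o-(1,1)$. The modification is again symmetric, so consider a move $(i,j)\to(i',j)$.
\begin{itemize}
\item If it ends at $o$ or at $o-(1,0)$, then $\chi(j)=0$. Backward steps and jumps have slack at least $1$. A forward step has $i\equiv-1$ or $-2\pmod n$. Since $n\geq 3$, we get $\chi(i)=1$, and the slack is $1$.
\item If it ends at $o-(0,1)$, then $\chi(i')=0$. It cannot be a jump. A backward step has slack at least $1$, and a forward step starts at $o-(1,1)$.
\end{itemize}
So the modified pair is an $(n-1)$-band. There are four points $o$ modulo $N\bbZ^2$, and each adds $\frac32-\frac12=1$ to the mass.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:widthC}]
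For $k\le2n/3$, combine Lemmas~\ref{lem:band} and~\ref{lem:twobands}(a).

Let $2n/3<k\le n-1$. A convex combination of bands is a band, whose parameter and mass are the corresponding convex combinations. Lemma~\ref{lem:twobands} provides bands for $\kappa=2n/3$ and $\kappa=n-1$, and in both cases the mass equals $(2n-6)\kappa+4n$. So there is a $k$-band of mass $(2n-6)k+4n$, and Lemma~\ref{lem:band} applies.
\end{proof}

\subsection{Type \texorpdfstring{$C$}{C}, the last level}

A set $I\in\cB_n$ contains exactly one member of each pair of partners. Grouping the integers $b$ and $1-b$, we get
\begin{equation}\label{eq:lagrangian}
f_I(i)-f_I(-i)=i\qquad(I\in\cB_n,\ i\in\bbZ).
\end{equation}

\begin{prop}\label{prop:widthlast}
In type $\wt C_n$ we have $\width(\sT_n)=\lceil (n+1)^2/2\rceil$.
\end{prop}

\begin{proof}
By \eqref{eq:lagrangian}, the triples $(-i,j,c)$ and $(i,j,c+i)$ are identified in $\sT_n$, and similarly in the second coordinate. So every element has a representative with $v\in\{0,\dots,n\}^2$. This grid has a Hamiltonian path. It can therefore be split into $\lceil(n+1)^2/2\rceil$ parts, each a single point or a pair $\{v,v'\}$ with $v'-v$ equal to $(1,0)$ or $(0,1)$. By \eqref{eq:dbasic} we have $(v,c)\preceq(v',c)\preceq(v,c-1)$ for such a pair. Hence the triples over each part form a chain.

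The intersection of $I\in\cB_n$ with $[n]$ is arbitrary. So, for $0\le i,i'\le n$,
\[
d_n(i,i')=(i-i')_+=\tfrac12(i-i')+\tfrac12|i-i'| .
\]
Consider the triples with $0\le i,j\le n$ and $2c=i+j$. A relation $(i,j,c)\preceq(i',j',c')$ between two of them reads $|i-i'|+|j-j'|\le0$. They therefore form an antichain, and there are $\lceil(n+1)^2/2\rceil$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmC} and Propositions~\ref{prop:widthC} and~\ref{prop:widthlast}, the dimension is
\[
n^2(n-1)-2\sum_{m\ge1}(n-3m)_++\left\lceil\frac{(n+1)^2}{2}\right\rceil ,
\]
where we substituted $m=n-k$. If $e\in\{0,1,2\}$ is the remainder of $n$ modulo $3$, then
\[
\sum_{m\ge1}(n-3m)_+=\frac{(n-1)(n-2)-(e-1)(e-2)}{6}=\left\lfloor\frac{(n-1)(n-2)}{6}\right\rfloor .\qedhere
\]
\end{proof}

\section{A lower bound in types \texorpdfstring{$\wt B$ and $\wt D$}{B and D}}\label{sec:BD}

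We obtain Theorem~\ref{thmD} by transporting the standard examples of type $A$. Let $N=2n$, and let $W\subset\wt S_N$ be the group of type $\wt C_n$.

For $a<b$ not congruent modulo the period, let $t_{a,b}$ be the periodic transposition of $a$ and $b$. These are the reflections of an affine symmetric group, and $x<xt_{a,b}$ if and only if $x(a)<x(b)$ \cite[\S8.3]{BB}.

The group $W$ is generated by the reflections of $\bbR^n$ in the hyperplanes $z_a\pm z_b\in\bbZ$ and $2z_a\in\bbZ$. Those of the first kind generate a subgroup of type $\wt D_n$. It contains every $(w,\lambda)\in W$ such that $w([n])=[n]$ and $\lambda_1+\dots+\lambda_n$ is even. Adding the reflections in $z_a\in\bbZ$ gives a subgroup of type $\wt B_n$.

Let $W'$ be either subgroup. By a theorem of Dyer \cite{Dy}, the Bruhat graph of $W'$ is the subgraph that it induces in the Bruhat graph of $W$. That is, the reflections of $W'$ are the reflections of $W$ lying in $W'$, and for such a reflection $t$ and $x\in W'$, we have $x<xt$ in $W'$ if and only if $x<xt$ in $W$. In particular, every Bruhat relation of $W'$ holds in $W$.

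\begin{prop}\label{prop:embed}
Every finite subposet of $\wt S_n$ is isomorphic to a subposet of $W'$.
\end{prop}

\begin{proof}
Fix an even integer $L$. For $x=(w,\lambda)\in\wt S_n$, let $\hat x=(\hat w,\hat\lambda)\in W$ be defined by $\hat w(a)=w(a)$ and $\hat\lambda_a=\lambda_a+L$ for $a\in[n]$. Then $\hat x\in W'$. Let $\iota:\bbZ\to\bbZ$ be the increasing map given by $\iota(a+tn)=a+tN$ for $a\in[n]$. We have $\hat x(\iota(b))=\iota(x(b))+LN$ for all $b\in\bbZ$.

Suppose that $x<y=xt_{a,b}$. Then
\[
\hat y=\hat x\;t_{\iota(a),\iota(b)}\;t_{1-\iota(b),1-\iota(a)} .
\]
The two transpositions have disjoint supports, and their product is a reflection of $W'$. As $x(a)<x(b)$, each of them raises the element to its left in $\wt S_N$. So $\hat x<\hat y$ in $W$, and hence in $W'$. By transitivity, $x\mapsto\hat x$ preserves the order.

Conversely, let $v=(i,j)$ with $0\le i\le n$ and $-n\le j\le0$. By \eqref{eq:delta},
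\[
\delta_{\hat x}(v)(a)=\delta_x(v)(a)+L,\qquad \delta_{\hat x}(v)(\bar a)=-\lambda_a-L\qquad(a\in[n]).
\]
If $x$ ranges over a fixed finite set and $L$ is large, it follows that $h_k(\hat x;v)=h_k(x;v)+kL$ for $1\le k<n$. These $v$ represent all pairs of residues modulo $n$. Now $\hat x\le\hat y$ in $W'$ implies $\hat x\le\hat y$ in $W$. Proposition~\ref{prop:criterion}, applied first in $W$ and then in $\wt S_n$, gives $x\le y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Theorems~\ref{thmA} and~\ref{thmC}, the group $\wt S_n$ contains a standard example of size $n\lfloor n^2/4\rfloor$. Apply Proposition~\ref{prop:embed} and Lemma~\ref{lem:standard}.
\end{proof}

\begin{remark}
We do not claim that this bound is sharp. Already in finite type $D$, the Bruhat order involves parity conditions in addition to rank inequalities \cite[\S8.2]{BB}, and our threshold posets do not record them.
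\end{remark}

\section{The vertex criterion in types \texorpdfstring{$\wt A$ and $\wt C$}{A and C}}\label{sec:criterion}

It remains to prove Proposition~\ref{prop:criterion} and its version for quotients. In type $A$ we follow the route of \cite[\S6]{BOAT}, starting from \eqref{eq:BB}.

Let $x=(w,\lambda)$ and $a\in[N]$. The integer $a+tN$ is counted by $R_x(i,j)$ exactly when
\[
\varpi_{-j}(w(a))-\lambda_a\le t\le\varpi_i(a)-1 .
\]
There are $\delta_x(i,j)(a)_+$ such values of $t$. Subtracting $N$ from $j$ lowers all entries of $\delta_x(i,j)$ by one. Hence, for all $t\in\bbZ$,
\begin{equation}\label{eq:R}
R_x(i,j-tN)=\sum_{a\in[N]}\big(\delta_x(i,j)(a)-t\big)_+ .
\end{equation}
The entries of $\delta_x(i,j)$ add up to $i+j$.

We use two elementary identities. If $\Sigma_k$ is the sum of the $k$ largest among the integers $z_1,\dots,z_m$, then
\begin{equation}\label{eq:legendre}
\sum_a (z_a)_+=\max_{0\le k\le m}\Sigma_k,\qquad \Sigma_k=\min_{t\in\bbZ}\Big(kt+\sum_a(z_a-t)_+\Big)\quad(k\in[m]).
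\end{equation}
The minimum is attained when $t$ is the $k$-th largest of the $z_a$.

\subsection{Type \texorpdfstring{$A$}{A}}

By \eqref{eq:R} and \eqref{eq:legendre}, for $v=(i,j)$,
\begin{equation}\label{eq:both}
\begin{aligned}
R_x(i,j)&=\max\big(0,\,h_1(x;v),\dots,h_{N-1}(x;v),\,i+j\big),\\
h_k(x;v)&=\min_{t\in\bbZ}\big(kt+R_x(i,j-tN)\big).
\end{aligned}
\end{equation}
So, for each fixed $i$, the inequalities between the numbers $R(i,j)$ are equivalent to the inequalities between the heights at $(i,j)$, with $j$ ranging over $\bbZ$. In view of \eqref{eq:BB}, this proves Proposition~\ref{prop:criterion} in type $A$.

\begin{lemma}\label{lem:quotient}
In type $A$, let $J\subsetneq S$ and $Q=\{i\in\bbZ\mid s_i\notin J\}$. If $i\in Q$, then $h_k(x;(i,j))$ depends only on the coset $xW_J$. If $x,y\in W^J$, then $x\le y$ if and only if $h_k(x;(i,j))\le h_k(y;(i,j))$ for all $k\in[n]$, $i\in Q$ and $j\in\bbZ$.
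\end{lemma}

\begin{proof}
For $i\in Q$, the group $W_J$ preserves the set of integers at most $i$. So $R_x(i,j)$ depends only on $xW_J$, and the first claim follows from \eqref{eq:both}.

Let $i_0<i_1$ be consecutive elements of $Q$. A minimal coset representative $x$ is increasing on $(i_0,i_1]$. So the positions $a$ in this interval with $x(a)>-j$ form a final segment of it. For $i_0\le i\le i_1$ this gives
\[
R_x(i,j)=\max\big(R_x(i_0,j),\ R_x(i_1,j)-(i_1-i)\big).
\]
Thus, on $W^J$, the inequalities in \eqref{eq:BB} with $i\in Q$ imply all the others. We conclude by \eqref{eq:both}.
\end{proof}

\subsection{Type \texorpdfstring{$C$}{C}}

Let $x\in W$ and $v=(i,j)$. For $a\in[n]$, let $M_a\ge m_a$ be the two entries of $\delta_x(v)$ at $a$ and $\bar a$. Then $h_k(x;v)$ is the sum of the $k$ largest among $M_1,\dots,M_n$.

Each interval $(z,z+n]$ with $z\in n\bbZ$ meets each pair of partners once. So $\varpi_i(a)+\varpi_i(\bar a)$ is $\lfloor i/n\rfloor$ or $\lceil i/n\rceil$. Since $\lambda_a+\lambda_{\bar a}=0$ and $w$ preserves partners, \eqref{eq:delta} gives
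\begin{equation}\label{eq:pairsum}
\lfloor i/n\rfloor+\lfloor j/n\rfloor\ \le\ M_a+m_a\ \le\ \lceil i/n\rceil+\lceil j/n\rceil .
\end{equation}

\medskip
\noindent\textbf{The heights determine the order.}
If $i+j\le0$, the right-hand side of \eqref{eq:pairsum} is less than $2$. So $m_a\le0$ for all $a$. By \eqref{eq:R} and \eqref{eq:legendre},
\[
R_x(i,j)=\max\big(0,\,h_1(x;v),\dots,h_n(x;v)\big).
\]
In general, \eqref{eq:delta} gives $\delta_x(-v)(\bar a)=-\delta_x(v)(a)$. Therefore $R_x(i,j)=R_x(-i,-j)+i+j$, which reduces the case $i+j>0$ to the previous one. Hence the inequalities $h_k(x;v)\le h_k(y;v)$ imply all those of \eqref{eq:BB}, and so $x\le y$.

\medskip
\noindent\textbf{The heights are order preserving.}
By periodicity we may assume that $|i|,|j|\le n$.

Suppose first that $ij\le0$. Then \eqref{eq:pairsum} gives $|M_a+m_a|\le1$, so $m_a\le0\le M_a$ for all $a$. Thus $h_k(x;v)$ is the sum of the $k$ largest entries of $\delta_x(v)$, with no restriction. It is order preserving by the type $A$ case.

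Next, \eqref{eq:height} and \eqref{eq:lagrangian} give $h_n(x;(i,j))=h_n(x;(i,-j))+j$. So $h_n$ is order preserving at every $v$.

Finally, suppose that $ij>0$. Put $e=0$ if $i,j>0$, and $e=-1$ if $i,j<0$. Then \eqref{eq:pairsum} gives $2e\le M_a+m_a\le2e+2$, so that $M_a\ge e$ and $m_a\le e+1$. Apply \eqref{eq:legendre} to $M_1,\dots,M_n$. The minimum is attained at some $t\ge e$. The term $t=e$ equals $h_n(x;v)-(n-k)e$. For $t>e$ we have $(m_a-t)_+=0$, so the term equals $kt+R_x(i,j-tN)$ by \eqref{eq:R}. Therefore
\[
h_k(x;v)=\min\Big(h_n(x;v)-(n-k)e,\ \ \min_{t>e}\big(kt+R_x(i,j-tN)\big)\Big).
\]
The number $e$ does not depend on $x$, and every term on the right is an order preserving function of $x$. Hence so is $h_k(x;v)$. This completes the proof of Proposition~\ref{prop:criterion}. \qed

\end{document}
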